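\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\tn}{\widetilde{n}_k}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Trial}{\textnormal{\textsf{Trial}}}
\newcommand{\Grow}{\textnormal{\textsf{Grow}}}
\newcommand{\Count}{\textnormal{\textsf{Count}}}
\newcommand{\Direct}{\textnormal{\textsf{Direct}}}
\newcommand{\Cancel}{\textnormal{\textsf{Cancel}}}
\newcommand{\Anchor}{\textnormal{\textsf{Anchor}}}

\title{Sharp bounds for approximating the number of $k$-cliques\\ in low arboricity graphs}
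\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of a $(1\pm\eps)$-approximation of the number $n_k$ of $k$-cliques in a graph with $n$ vertices, $m$ edges and arboricity at most $\alpha$, accessed by degree, neighbor and pair queries. Eden, Ron and Seshadhri (SODA 2020) determined this cost up to a factor $\mathrm{poly}(\log n,1/\eps,k^k)$. We determine it up to a factor $2^{O(k)}$ and an additive term of at most $\eps^{-4}$. In the sublinear range it is
\[
\min\left\{\frac{n(\alpha/k)^{k-1}}{\eps^2n_k},\;
\frac{n}{\max\{(\eps^2n_k)^{1/k},\,(\eps^2n_k^2/m)^{1/(2k-2)}\}}+\frac{m(\alpha/k)^{k-2}}{\eps^2n_k}\right\}.
\]
The upper bound also holds for the running time. We prove that the additive term is necessary and that its exponent cannot be lowered.

Two cases need no additive term. For minor-closed families the cost is $O(n/(\eps^2n_k))$. For general graphs and fixed $k\ge4$ the formula, with $\alpha=\sqrt m$, is tight up to a constant factor. The latter statement is false for triangles.
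\end{abstract}

\section{Introduction}

Chiba and Nishizeki~\cite{CN} showed that the $k$-cliques of a graph with $n$ vertices, $m$ edges and arboricity at most $\alpha$ can be listed in time $O(n+m\alpha^{k-2})$ for fixed $k$.\footnote{A graph has arboricity at most $\alpha$ if it is a union of $\alpha$ forests.} Their number $n_k$ can be approximated without reading the whole graph. We work in the usual model, where an algorithm may ask for the degree of a vertex, for its $i$th neighbor, or whether two vertices are adjacent. In this model Eden, Ron and Seshadhri~\cite{ERS20}, henceforth ERS, obtain a $(1\pm\eps)$-approximation in expected time
\begin{equation}\label{eq:ers}
\min\left\{\frac{n\alpha^{k-1}}{n_k},\;\frac{n}{n_k^{1/k}}+\frac{m\alpha^{k-2}}{n_k}\right\}\cdot\mathrm{poly}(\log n,1/\eps,k^k),
\end{equation}
and show that this is optimal up to the last factor.

That factor can be the entire cost, as it is for a planar graph with $\Omega(n)$ triangles. Removing it is also more than a matter of replacing it by $\eps^{-2}$, because the terms of~\eqref{eq:ers} turn out to depend on $\eps$ in different ways.

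\subsection{Results}

Throughout, $0<\eps\le1/2$ and $0<\delta\le1/3$, and bounds are stated for $n_k\ge1$. Put
\[
D=\max\left\{(\eps^2n_k)^{1/k},\ \Big(\frac{\eps^2n_k^2}{m}\Big)^{1/(2k-2)}\right\},\qquad
B=\frac{m(\alpha/k)^{k-2}}{\eps^2n_k},
\]
\[
Q_1=\frac{n(\alpha/k)^{k-1}}{\eps^2n_k},\qquad Q_2=\frac nD+B,\qquad
R=\min\left\{\eps^{-4},\ \Big(\frac{n}{\eps^2(\eps^2n_k)^{1/k}}\Big)^{2/3}\right\}.
\]

\begin{thm}\label{thm:main}
Let $k\ge2$. Given $n,k,\alpha,\eps,\delta$ and query access to a graph of arboricity at most $\alpha$, one can compute a $(1\pm\eps)$-approximation of $n_k$, with probability at least $1-\delta$, in expected time
\[
2^{O(k)}\cdot\min\{Q_1,\;Q_2+R\}\cdot\log(1/\delta).
\]
The number of queries is also $O(n+m)$.
\end{thm}

Both $n/D$ and $R$ are at most $\eps^{-2}n/n_k^{1/k}$. So, at the least, Theorem~\ref{thm:main} replaces the last factor of~\eqref{eq:ers} by $2^{O(k)}\eps^{-2}$ and replaces $\alpha$ by $\alpha/k$. On a proper minor-closed family, $\alpha$ and $k$ are bounded, and we get the following.

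\begin{cor}
On every proper minor-closed family, $n_k$ can be $(1\pm\eps)$-approximated with probability $1-\delta$ in expected time $O\big(n\log(1/\delta)/(\eps^2n_k)\big)$.
\end{cor}

We complement this with two lower bounds. The conditions in the first one hold for every graph that has a $k$-clique and arboricity $\alpha$, up to a constant factor in $\alpha$ and a factor $2^{O(k)}$ in $n_k$.

\begin{thm}\label{thm:lb}
Let $k\ge3$, and let the integers $n,m,\alpha,n_k$ satisfy $k/2\le\alpha\le\sqrt m$, $m\le n\alpha$ and $1\le n_k\le m(\alpha/k)^{k-2}$. Consider graphs with at most $2^{O(k)}n$ vertices, at most $2^{O(k)}m$ edges, arboricity $O(\alpha)$, and between $n_k$ and $2^{O(k)}n_k$ cliques of size $k$. On these graphs, a $(1\pm\eps)$-approximation with success probability $1-\delta$ requires in expectation
\begin{enumerate}
\item at least $2^{-O(k)}\min\{m,\,B\log(1/\delta)\}$ queries, even if uniform edge samples are allowed;
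\item at least $2^{-O(k)}\min\{Q_1,Q_2\}$ queries, if $B\le m$.
\end{enumerate}
\end{thm}

Taking $m=n\alpha$ in Item~1 settles the query complexity as a function of $n,\alpha,n_k,\eps,\delta$. It is $\min\{n\alpha,Q_1\log(1/\delta)\}$ up to $2^{O(k)}$, over the whole range.

With $m$ as a further parameter, and $\delta$ constant, Item~2 matches Theorem~\ref{thm:main} apart from $R$. In particular it matches whenever $\min\{Q_1,Q_2\}\ge\eps^{-4}$. One would like to drop $R$ altogether, but this is impossible.

\begin{thm}\label{thm:R}
Fix $k\ge3$. Let $\eps$ be small enough and let $1\le\lambda\le\eps^{-2/k}$ be an integer. There are arbitrarily large $z$, and graphs of arboricity at most $\alpha=\lambda z$ with
\[
n=\Theta(z\eps^{-4}\lambda^{-3}),\qquad m=\Theta(z^2\eps^{-2}),\qquad n_k=\Theta(z^k\eps^{-2}),
\]
on which a $(1\pm\eps)$-approximation with success probability $2/3$ requires $\Omega(\eps^{-4}\lambda^{-2})$ queries in expectation.
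\end{thm}

For these parameters $R=\Theta(\eps^{-4}\lambda^{-2})$ and $Q_2=\Theta(\eps^{-4}\lambda^{-3}+\eps^{-2}\lambda^{k-2})=O(R)$, so Theorem~\ref{thm:main} is tight again. For $\lambda\le\eps^{-2/(k+1)}$ the complexity is $\Theta(\lambda Q_2)$. Taking $\lambda$ to be a small power of $1/\eps$ shows that no additive term $\eps^{-4+\gamma}$ with $\gamma>0$ suffices.

The term $R$ does disappear in two further settings.

\begin{cor}\label{cor:general}
Fix $k\ge4$ and suppose $m$ is given. In an arbitrary graph, $n_k$ can be $(1\pm\eps)$-approximated with probability $2/3$ in expected time $O\big(n/D+m^{k/2}/(\eps^2n_k)\big)$. This matches Theorem~\ref{thm:lb} up to a constant factor whenever the second term is at most $m$. For $k=3$ this upper bound is false.
\end{cor}

\begin{cor}\label{cor:edges}
Suppose that $m$ and $\alpha$ are given and that uniform edge samples are allowed. Then expected time $2^{O(k)}B\log(1/\delta)$ suffices, matching Item~1 of Theorem~\ref{thm:lb}.
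\end{cor}

Some gaps remain. When $Q_2$ is much smaller than both $Q_1$ and $R$ (which forces $Q_2<\eps^{-4}$), we determine the complexity only in the cases given by Theorem~\ref{thm:R} and Corollary~\ref{cor:general}. We do not claim that the factor $\log(1/\delta)$ is optimal on the terms $n/D$ and $R$. Like ERS, we assume that $\alpha$ is given.

\subsection{Related work}

Sublinear triangle counting is due to Eden, Levi, Ron and Seshadhri~\cite{ELRS}. It was extended to $k$-cliques in~\cite{ERS18}, and to bounded arboricity in~\cite{ERS20}. To our knowledge, \eqref{eq:ers} is the best earlier arboricity-dependent bound in this model for $k\ge3$.

The role of $\eps$ is better understood when uniform edge samples are allowed. Assadi, Kapralov and Khanna~\cite{AKK} count triangles with $\widetilde O(m^{3/2}/(\eps^2n_3))$ queries, and Assadi and Nguyen~\cite{AN} give a matching lower bound. Bishnu, Chanda and Mishra~\cite{BCM} prove the bounds $\widetilde O(m\alpha\log(1/\delta)/(\eps^3n_3))$ and $\Omega(m\alpha\log(1/\delta)/(\eps^2n_3))$. They ask to close the gap and to treat $k$-cliques, and Corollary~\ref{cor:edges} does both. Item~1 of Theorem~\ref{thm:lb} is a routine extension of their lower bound and that of ERS. In the same model, Eden, Rubinfeld and Vasilyan~\cite{ERV} count triangles without knowing $\alpha$.

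For $k=2$, Eden and Seshadhri~\cite{ES} present an $O(n\alpha/(\eps^2m))$ algorithm with no logarithmic loss. T\v{e}tek and Thorup~\cite{TT} use pair queries to get $\widetilde O(n/(\eps\sqrt m)+\eps^{-4})$. For $k=2$, Theorem~\ref{thm:main} removes their logarithms and replaces $\eps^{-4}$ by $R$.

\subsection{Organization of the paper}

Section~\ref{sec:over} explains the ideas and Section~\ref{sec:prel} fixes notation. Section~\ref{sec:scores} develops the main subroutine, and Section~\ref{sec:est} builds three estimators from it. Section~\ref{sec:final} combines them. The lower bounds are in Section~\ref{sec:lb}.

\section{Overview of the algorithm and its main ideas}\label{sec:over}

For a parameter $N$ we construct unbiased estimators of $n_k$ with variance about $Nn_k$. In the end $N\approx\eps^2n_k$. In this section $k$ is constant.

\subsection{Assigning every clique}

From ERS we take the way cliques are found: a clique is grown one vertex at a time, by sampling neighbors of its least-degree vertex. The variance of this process comes from small cliques that lie in many $k$-cliques. ERS test for these against a threshold, and discard the $k$-cliques that cannot avoid them. The thresholds must grow with $1/\eps$ to keep the bias small, and every test is repeated $\log n$ times.

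We discard nothing. Each small clique gets a \emph{score}, a crude guess of the number of $k$-cliques containing it, obtained by waiting for two successful extensions. Each $k$-clique is counted only from the starting vertex with the best scores. This is unbiased whatever the scores are, and first-moment bounds on them control the variance. A score that is needed often is proportionally cheap to compute. This already gives the bound $Q_1$.

\subsection{Cancelling the heavy vertices}

For $Q_2$ we may sample vertices only at rate $p\approx N^{-1/k}$. That is too low for \emph{heavy} vertices, which lie in more than $pN$ cliques. In contrast with the heavy vertices of~\cite{ELRS,ERS18}, these may span all the cliques, so they cannot be ignored. Let $U$ be the sample. We count a clique $C$ of heavy vertices with the signed weight
\[
1-\prod_{v\in C}\Big(1-\frac{\one[v\in U]}p\Big).
\]
This weight has mean $1$, and it vanishes unless $C$ meets $U$. The weights of distinct cliques are uncorrelated however much the cliques overlap; this is the orthogonality behind Hoeffding's decomposition~\cite{Hoe}. The price is that we must know which sampled heavy vertices are adjacent. There are about $\eps^{-2}$ of them, and the pair queries among them account for $R$.

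\subsection{Graphs with many cliques per edge}

When the second term in $D$ is the larger one, we need an even lower sampling rate. As in~\cite{TT}, we reach high-degree vertices through their sampled neighbors and use pair queries to correct for the number of these neighbors. We pay for a correction only after a clique has been found.

\section{Preliminaries}\label{sec:prel}

We write $X\lesssim Y$ for $X\le2^{O(k)}Y$. The vertex set is $V=[n]$. Arithmetic, drawing a random real and hash table operations take constant expected time. Thus keeping each entry of a list with a given probability takes time proportional to one plus the number kept.

Let $\kappa=2\alpha$ and $b_i=\kappa^i/i!$. We assume $\kappa\ge k$, since otherwise $n_k=0$. For $i\in\{k-2,k-1\}$, $b_i$ is within a factor $2^{O(k)}$ of $(\alpha/k)^i$. The graph has a \emph{degeneracy order}, in which every vertex has at most $\kappa$ later neighbors. We use this order only in the analysis. It gives $m\le n\kappa$, $n_k\le nb_{k-1}$ and $n_k\le mb_{k-2}$. We also use the standard bound $n_k\le(2m)^{k/2}$.

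The letters $A,S$ denote cliques, possibly empty, and $C$ always denotes a $k$-clique. We write $S+u$ for $S\cup\{u\}$, and $c(S)$ for the number of $k$-cliques containing $S$.

\begin{definition}
Let $\Gamma(S)$ be the neighbor list of a least-degree vertex of $S$, with $\Gamma(\emptyset)=V$, and let $d(S)=|\Gamma(S)|$. For $|S|<k$ put
\[
M(S)=d(S)\,b_{k-1-|S|},\qquad \Phi(S)=\sum_{S'\supseteq S,\ |S'|<k}M(S').
\]
\end{definition}

The first inequality below is essentially from ERS, and goes back to~\cite{CN}.

\begin{claim}\label{clm:phi}
For $j\ge1$ we have $\sum_{|S|=j}d(S)\le2mb_{j-1}$. Moreover, $\sum_{0<|S|<k}\Phi(S)\lesssim mb_{k-2}$ and $\Phi(\emptyset)\lesssim nb_{k-1}$.
\end{claim}
\begin{proof}
Charge $S$ to its first vertex $v$ in the degeneracy order. Then $d(S)\le d(v)$, and $v$ is charged at most $\binom{\kappa}{j-1}\le b_{j-1}$ times. It follows that
\[
\sum_{0<|S|<k}M(S)\le2m\sum_{j=1}^{k-1}b_{j-1}b_{k-1-j}=2^{k-1}mb_{k-2}.
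\]
Each $M(S')$ occurs in at most $2^k$ of the sums $\Phi(S)$. Finally, $M(\emptyset)=nb_{k-1}$ and $mb_{k-2}\le(k-1)nb_{k-1}$.
\end{proof}

Extending every clique $S$ by a scan of $\Gamma(S)$ therefore computes $n_k$ exactly, in time $\lesssim n+mb_{k-2}$.

We use Wald's identity and the following elementary facts.

\begin{fact}\label{fact}
\begin{enumerate}
\item A sum of $\Poi(\beta)$ independent copies of $X$ has mean $\beta\,\E X$ and variance $\beta\,\E X^2$.
\item If $G$ is the time of the second success in independent experiments of success probability $\sigma$, then $\E G=2/\sigma$ and $\E[1/G]\le\E[1/(G-1)]=\sigma$.
\item If $a\sim\mathrm{Bin}(d,p)$, then $\E[1/(a+1)]\le\min\{1,1/(pd)\}$.
\end{enumerate}
\end{fact}

\section{Scores and assignments}\label{sec:scores}

In this section we estimate the number of $k$-cliques that contain a given clique $A$, with $|A|<k$, and satisfy a given $0/1$ condition $f$.

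\subsection{A single trial}

\begin{quote}
$\Trial(A)$, for $d(A)>0$. Draw $u\in\Gamma(A)$ uniformly. If $u\notin A$ and $A+u$ is a clique, call $\Grow(u,A+u)$.

$\Grow(u,S)$. If $|S|=k$, \emph{report} the pair $(u,S)$. Otherwise keep each vertex of $\Gamma(S)$ independently with probability $1/\kappa$, using fresh coins. Call $\Grow(u,S+v)$ for each kept $v\notin S$ such that $S+v$ is a clique.
\end{quote}

A trial \emph{succeeds} if it reports something, and $\sigma(A)$ denotes the probability of success. An \emph{assignment} $\rho$ chooses a vertex $\rho(C)\in C\setminus A$ for each $C\supseteq A$. Define
\[
\mu_A(u,C)=\sum_{A+u\subseteq S\subseteq C}\frac{c(S)}{b_{k-|S|}},\qquad
\Psi(A,\rho)=\sum_{C\supseteq A}\mu_A(\rho(C),C).
\]

\begin{lemma}\label{lem:trial}
In $\Trial(A)$, each pair $(u,C)$ with $C\supseteq A$ and $u\in C\setminus A$ is reported $1/M(A)$ times in expectation. The number $X$ of reports of the form $(\rho(C),C)$ satisfies $\E X^2\le\Psi(A,\rho)/M(A)$. The expected time is $\lesssim\Phi(A)/M(A)$, even if each report takes time $2^{O(k)}$.
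\end{lemma}
\begin{proof}
Let $t=|A|$. A report corresponds to an ordering of $C\setminus A$. There are $(k-t-1)!$ orderings that start with $u$, and each is followed with probability $1/(d(A)\kappa^{k-t-1})$. This proves the first statement.

Condition on one ordering being followed, and let $S_{t+1}\subset\dots\subset S_k=C$ be its cliques. Every other report shares a nonempty initial segment with it. The reports that branch off at $S_j$ use independent coins from there on, so their expected number is at most $c(S_j)(k-j)!/\kappa^{k-j}=c(S_j)/b_{k-j}$. The term $j=k$ accounts for the report itself. Hence the conditional expectation of $X$ is at most $\mu_A(u,C)$. Multiplying by the probability of the ordering, and summing over the orderings counted by $X$, proves the second statement.

For $S\supseteq A$ with $|S|=j<k$, the expected number of vertices drawn from $\Gamma(S)$ is
\[
\frac{(j-t)!\,d(S)}{d(A)\kappa^{j-t}}\le\frac{M(S)}{M(A)},
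\]
because $(j-t)!\,(k-1-j)!\le(k-t-1)!$. Each drawn vertex costs $O(k)$ queries and is the last vertex of at most one report.
\end{proof}

Let $\rho_0(C)$ be the first vertex of $C\setminus A$ in the degeneracy order. We cannot compute this assignment, but we can compare others with it.

\begin{lemma}\label{lem:ref}
$\Psi(A,\rho_0)\le2^kc(A)$, and $2^{-k}c(A)\le\sigma(A)M(A)\le k\,c(A)$.
\end{lemma}
\begin{proof}
Fix $S\supsetneq A$. If $C\supseteq S$ and $\rho_0(C)\in S$, then $C\setminus S$ consists of later neighbors of the first vertex of $S\setminus A$. There are at most $b_{k-|S|}$ such $C$. So $\Psi(A,\rho_0)\le\sum_{S\supsetneq A}c(S)\le2^kc(A)$.

The upper bound on $\sigma(A)$ is Markov's inequality for the number of reports. For the lower bound take $\rho=\rho_0$ in Lemma~\ref{lem:trial}. If $c(A)>0$, then $\sigma(A)\ge(\E X)^2/\E X^2\ge2^{-k}c(A)/M(A)$.
\end{proof}

\subsection{A computable assignment}

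Our rule is related to that of Bera and Seshadhri~\cite{BS}, who assign a triangle to an edge lying in few triangles.

\begin{definition}[Scores]
Let $0<|S|<k$ and $c(S)\ge1$. Repeat $\Trial(S)$ until the second success. If this takes $G$ trials, the \emph{score} of $S$ is $\tc(S)=M(S)/G$. A $k$-clique has score $1$.

Define $\widetilde\mu_A$ like $\mu_A$, with $\tc$ in place of $c$. Let $\rho_A(C)$ be the vertex $u\in C\setminus A$ that minimizes $\widetilde\mu_A(u,C)$, with ties broken by name. Put $\Psi(A)=\Psi(A,\rho_A)$.
\end{definition}

Different scores use independent randomness. A score is computed when it is first needed and is then stored. When we analyze the output, we may think of all scores as drawn in advance. By Fact~\ref{fact} and Lemma~\ref{lem:ref},
\begin{equation}\label{eq:score}
\E\,\tc(S)\le k\,c(S),\qquad \E\big[c(S)/\tc(S)\big]\le2^{k+1}.
\end{equation}

\begin{lemma}\label{lem:psi}
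$\E\,\Psi(A)\lesssim c(A)$.
\end{lemma}
\begin{proof}
Fix $C\supseteq A$ and let $\Lambda=\sum_{\emptyset\ne S\subseteq C}c(S)/\tc(S)$. Since $c(S)\le\Lambda\tc(S)$ for each such $S$,
\[
\mu_A(\rho_A(C),C)\le\Lambda\,\widetilde\mu_A(\rho_A(C),C)\le\Lambda\,\widetilde\mu_A(\rho_0(C),C).
\]
Expand $\Lambda\tc(S')$ for a nonempty $S'\subseteq C$. The term $S=S'$ equals $c(S')$. By independence and~\eqref{eq:score}, each other term has mean at most $k2^{k+1}c(S')$. Hence $\E\,\mu_A(\rho_A(C),C)\lesssim\mu_A(\rho_0(C),C)$. Sum over $C$ and apply Lemma~\ref{lem:ref}.
\end{proof}

\subsection{The procedure Count}

\begin{quote}
$\Count(A,f,\nu)$. Run $\Poi(M(A)/\nu)$ trials from $A$. Return $\nu$ times the number of reports $(u,C)$ with $u=\rho_A(C)$ and $f(C)=1$.
\end{quote}

The next lemma is immediate from Lemma~\ref{lem:trial} and Fact~\ref{fact}.

\begin{lemma}\label{lem:count}
For fixed scores, $\Count(A,f,\nu)$ has mean $\sum_{C\supseteq A}f(C)$ and variance at most $\nu\Psi(A)$. Each $C\supseteq A$ occurs in at most $k/\nu$ reports in expectation. Excluding the computation of scores and of $f$, the expected time is $\lesssim1+\Phi(A)/\nu$.
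\end{lemma}

\begin{claim}\label{clm:amort}
Suppose that, over all calls to \Count, each $k$-clique occurs in $\lesssim1/N$ reports in expectation. Then the expected time spent on scores is $\lesssim mb_{k-2}/N$.
\end{claim}
\begin{proof}
The score of $S$ is needed only when \Count\ reports some $C\supseteq S$, which happens with probability $\lesssim c(S)/N$. (The trials that compute a score need no other scores.) At the first such moment the randomness of the score is fresh. By Wald's identity and Lemmas~\ref{lem:trial} and~\ref{lem:ref}, it then costs $\lesssim\Phi(S)/(\sigma(S)M(S))\lesssim\Phi(S)/c(S)$ in expectation. Sum over $S$ using Claim~\ref{clm:phi}.
\end{proof}

\section{Three unbiased estimators}\label{sec:est}

Each estimator below has mean $n_k$ for every value of the scores. Its variance is therefore the mean of its conditional variance.

\subsection{Direct sampling}

Let $\Direct(N)=\Count(\emptyset,1,N)$. Lemmas~\ref{lem:psi} and~\ref{lem:count}, with Claims~\ref{clm:phi} and~\ref{clm:amort}, give the following.

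\begin{lemma}\label{lem:direct}
$\Direct(N)$ has mean $n_k$, variance $\lesssim Nn_k$, and expected time $\lesssim1+nb_{k-1}/N$.
\end{lemma}

\subsection{Cancellation}

Let $N\ge1$ and $\lambda\ge1$, and put $p=N^{-1/k}$ and $\theta=\lambda pN$. To \emph{label} a vertex $v$, run up to $\Poi(M(v)/\theta)$ fresh trials from $v$, stopping at the first success. The Poisson variable is generated one arrival at a time. Call $v$ \emph{heavy} if there is a success, and \emph{light} otherwise. Labels are computed on demand and stored.

By Lemma~\ref{lem:ref},
\begin{equation}\label{eq:label}
\Pr[v\text{ heavy}]\le k\,c(v)/\theta,\qquad \Pr[v\text{ light}]\le e^{-c(v)/(2^k\theta)}.
\end{equation}
The expected number of trials is at most $\min\{M(v)/\theta,1/\sigma(v)\}$. So a label costs $\lesssim1+\Phi(v)/\max\{\theta,c(v)\}$ in expectation.

Let $f_v(C)$ indicate that $v$ is the light vertex of $C$ with the least name. Let $f_*(C)$ indicate that all vertices of $C$ are heavy.

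\begin{quote}
$\Cancel(N,\lambda)$ returns the sum of the following contributions.
\begin{enumerate}
\item Draw $\Poi(\lambda pn)$ uniform vertices. Each light one, $v$, contributes $\Count(v,f_v,\theta)/(\lambda p)$.
\item Put each vertex in $U$ independently with probability $p$. Let $H$ be the set of heavy vertices in $U$. Query all pairs in $H$, and list the cliques $A\subseteq H$ with $1\le|A|\le k$.
\item Each listed $A$ contributes $(-1)^{|A|+1}p^{-|A|}\,\Count(A,f_*,p^{|A|}N)$. For $|A|=k$ the call is replaced by the value $1$.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:cancel}
$\Cancel(N,\lambda)$ has mean $n_k$, variance $\lesssim Nn_k$, and expected time
\[
\lesssim1+\frac{\lambda n}{N^{1/k}}+\frac{mb_{k-2}}N+\Big(\frac{n_k}{\lambda N}\Big)^2.
\]
\end{lemma}
\begin{proof}
\emph{Mean and variance.} Fix all scores and labels. Steps 1 and 3 are then independent. The mean of Step~1 is the number of $k$-cliques with a light vertex. By Fact~\ref{fact}, its variance is at most
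\[
\frac1{\lambda p}\sum_{v\text{ light}}\big(c(v)^2+\theta\Psi(v)\big).
\]
By~\eqref{eq:label}, $c(v)^2\Pr[v\text{ light}]\le2^k\theta c(v)$. With Lemma~\ref{lem:psi}, the display has mean $\lesssim\theta n_k/(\lambda p)=Nn_k$.

Given also $U$, the mean of Step~3 is
\[
\sum_{C:f_*(C)=1}\ \sum_{\emptyset\ne A\subseteq C\cap U}\frac{(-1)^{|A|+1}}{p^{|A|}}
=\sum_{C:f_*(C)=1}(1-\chi_C),\qquad
\chi_C=\prod_{v\in C}\Big(1-\frac{\one[v\in U]}p\Big).
\]
The factors of $\chi_C$ are independent, with mean $0$ and second moment $1/p-1$. So $\E\chi_C=0$ and $\E\chi_C^2\le N$. If $C\ne C'$, a vertex of $C\setminus C'$ occurs in exactly one factor of $\chi_C\chi_{C'}$, and so $\E[\chi_C\chi_{C'}]=0$. Thus Step~3 has the right mean, and the choice of $U$ contributes variance at most $Nn_k$.

Given $U$, the calls in Step~3 contribute variance at most $\sum_{A\subseteq U}p^{-|A|}N\Psi(A)$. This has mean $N\sum_A\E\Psi(A)\lesssim Nn_k$.

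\emph{Time.} Labelling the sampled vertices and running Step~1 cost
\[
\lesssim\lambda p\sum_v\big(1+\Phi(v)/\theta\big)\lesssim\lambda pn+mb_{k-2}/N.
\]
The trials of Step~3 cost $\lesssim\sum_A\Phi(A)/N\lesssim mb_{k-2}/N$. In both steps each $k$-clique is reported $\lesssim1/N$ times in expectation. So Claim~\ref{clm:amort} pays for the scores, and the same proof pays for the labels needed to evaluate $f_v$ and $f_*$.

The size of $H$ is a sum of independent indicators. By~\eqref{eq:label} its mean is at most $k^2n_k/(\lambda N)$. Hence $\E|H|^2\lesssim1+(n_k/(\lambda N))^2$, which pays for the pair queries.

To list the cliques in $H$, extend each $A$ by scanning $\Gamma(A)\cap H$, which the pair queries have revealed. There are at most $\sum_{|S|=j}d(S)$ cliques of size $j+1$. By Claim~\ref{clm:phi}, the listing and the overhead of the calls therefore cost
\[
\lesssim pn+\sum_{j=1}^{k-1}p^{j+1}mb_{j-1}=pn+mp^2\sum_{i=0}^{k-2}\frac{(p\kappa)^i}{i!}.
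\]
If $p\kappa\le k$, the last term is at most $e^kn\kappa p^2\lesssim pn$. Otherwise the summands increase with $i$, and the term is at most $kmb_{k-2}/N$.
\end{proof}

\subsection{Sampling through anchors}

Order the vertices by degree, with ties broken by name, and denote this order by $\prec$. An \emph{out-neighbor} of $v$ is a neighbor $u\succ v$. Let $d^+(v)$ be the number of out-neighbors. Let $g_v(C)$ indicate that $v$ is the $\prec$-first vertex of $C$, and put $w(v)=\sum_Cg_v(C)$. Then $\sum_vw(v)=n_k$. Since $w(v)$ counts the $(k-1)$-cliques among the out-neighbors of $v$,
\begin{equation}\label{eq:w}
w(v)\le d^+(v)^{k-1}/(k-1)!\qquad\text{and}\qquad w(v)\le d^+(v)\,b_{k-2}.
\end{equation}

Let $N>0$ and $0<p\le1$. Put each vertex in a set $U$ of \emph{anchors} independently with probability $p$. Let $a(v)$ be the number of out-neighbors of $v$ in $U$. Call $v$ \emph{covered} if $d(v)\ge1/p$ and $a(v)\ge1$.

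For $d(v)\ge1/p$, let $U_v$ be the set of anchors $u$ with $\lfloor\log_2(p\,d(u))\rfloor\ge\lfloor\log_2(p\,d(v))\rfloor$. It contains all anchors that are out-neighbors of $v$. After a bucket sort, in expected time $O(1+pn)$, every $U_v$ is a suffix of one array.

\begin{quote}
$\Anchor(N,p)$ draws $U$ and returns the sum of the following contributions.
\begin{enumerate}
\item Draw $\Poi(pn)$ uniform vertices. For each one, $v$, let $Z=\Count(v,g_v,pN)$. If $Z\ne0$ and $v$ is not covered, contribute $Z/p$. Coverage is tested only if $Z\neq0$ and $d(v)\ge1/p$, by scanning $U_v$ in random order up to the first out-neighbor.
\item Let $r=b_{k-2}/(pN)$. Each $u\in U$ draws $\Poi(r\,d(u))$ uniform neighbors. For each drawn $v$ with $v\prec u$ and $d(v)\ge1/p$:
\begin{enumerate}
\item Draw uniform neighbors of $v$ until two draws have given out-neighbors. Let $G$ be the number of draws, and let $Z=\Count(v,g_v,M(v)/G)$.
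\item If $Z\ne0$, draw uniform elements of $U_v$ until an out-neighbor of $v$ appears. If this takes $J$ draws, contribute $ZJ/(r|U_v|)$.
\end{enumerate}
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:anchor}
$\Anchor(N,p)$ has mean $n_k$, variance $\lesssim Nn_k+mp^{2-2k}$, and expected time $\lesssim1+pn+mb_{k-2}/N+W$, where
\[
W=\frac mN\sum_v\frac{w(v)}{\max\{1/p,\,d^+(v)\}^2}.
\]
\end{lemma}
\begin{proof}
We omit the argument $v$ from $a,w,d,d^+$.

\emph{Mean and variance.} Fix $U$ and the scores. The mean of Step~1 is the sum of $w$ over uncovered vertices. Its variance is at most the sum of $w^2/p+N\Psi(v)$ over these vertices. A vertex is uncovered with probability at most $e^{1-pd^+}$. By~\eqref{eq:w} and the inequality $x^je^{-x}\le j!$,
\[
\frac1p\sum_vw^2e^{-pd^+}\le\frac{(2k-3)!}{(k-1)!^2\,p^{2k-2}}\sum_vd^+\lesssim mp^{2-2k}.
\]
Together with Lemma~\ref{lem:psi}, this bounds the mean variance of Step~1.

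In Step~2 a covered vertex is processed $\Poi(ra)$ times, independently for different vertices. Each time, Lemma~\ref{lem:count}, Fact~\ref{fact} and~\eqref{eq:w} give
\[
\E Z=w,\qquad \E Z^2\le w^2+M(v)\frac{d^+}d\Psi(v)\le d^+b_{k-2}\big(w+\Psi(v)\big).
\]
The factor $J/|U_v|$ is independent of $Z$. It has mean $1/a$ and second moment at most $2/a^2$. So $v$ contributes mean $w$ and variance at most $2\E Z^2/(ra)$. In particular, the total mean is $n_k$ for every $U$. Since $\E[\one[a\ge1]/a]\le2/(pd^+)$, the variance of Step~2 has mean at most $4N\sum_v(w+\E\Psi(v))\lesssim Nn_k$.

\emph{Time, apart from the searches in $U_v$.} Step~1 costs $\lesssim pn+\sum_v\Phi(v)/N$. In Step~2 the anchors draw $2rpm=2mb_{k-2}/N$ neighbors in expectation. A vertex $v$ is processed at most $rpd^+=d^+b_{k-2}/N$ times in expectation, and $\E G=2d/d^+$. So the expected numbers of draws and of trials at $v$ in Step~2(a) are each at most $2M(v)/N$. These cost $\lesssim\Phi(v)/N$. Each $k$-clique is reported $\lesssim1/N$ times in expectation, so Claim~\ref{clm:amort} pays for the scores.

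\emph{The searches.} Let $a'=|U_v|-a$. It is independent of $a$. Members of $U_v$ have degree at least $d/2$, so $\E a'\le4pm/d$. Note also that a nonzero value of $\Count(\cdot,\cdot,\nu)$ is at least $\nu$.

In Step~1, therefore, the expected number of scans for $v$ is at most $w/N$, independently of $U$. A scan has expected length at most $1+a'/(a+1)$.

In Step~2, $\Pr[Z\ne0]\le w\,\E G/M(v)=2w/(d^+b_{k-2})$ and $\E J=(a+a')/a$. Given $U$, the searches for $v$ thus cost at most $2w(a+a')\one[a\ge1]/(pNd^+)$.

Average over $U$, using Fact~\ref{fact} and $\Pr[a\ge1]\le\min\{1,pd^+\}$. In both steps the cost at $v$ is
\[
O\Big(\frac wN\Big(1+\frac md\min\{p,1/d^+\}\Big)\Big).
\]
Only vertices with $d\ge\max\{1/p,d^+\}$ are searched, and $\sum_vw=n_k\le mb_{k-2}$. The bound follows.
\end{proof}

\section{Finalizing}\label{sec:final}

Whenever \Cancel\ or \Anchor\ would be called with $p>1$, we count exactly instead. This will happen only when $N<1$, so the cost $\lesssim n+mb_{k-2}$ is within the bounds of Lemmas~\ref{lem:cancel} and~\ref{lem:anchor}. If an exact count gives $n_k=0$, we halt and output $0$.

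We find the order of magnitude of $n_k$ by a geometric search. As in~\cite{ES}, it loses no logarithm.

\begin{claim}\label{clm:search}
Let $\mathcal E(N)$ have mean $n_k\ge1$ and variance at most $KNn_k$ for all $N>0$, and let $g_0\ge n_k$. For $g=g_0,g_0/2,\dots$ run $\mathcal E(g/(1000K))$. Let $\tn$ be the first $g$ for which the result is at least $g$. Then $n_k/4<\tn<2n_k$ with probability at least $0.99$, and
\[
\E\big[(n_k/\tn)^3\big]=O(1),\qquad\E\big[(\tn/n_k)^{1/2}\big]=O(1).
\]
Suppose also that a guess $g\le g_0$ costs at most $F(g)$ in expectation, where $F$ is a positive combination of powers $g^{-\gamma}$ with $1/k\le\gamma\le2$. Then the search costs $O(kF(n_k))$ in expectation.
\end{claim}
\begin{proof}
By Chebyshev's inequality, a guess $g\ge2n_k$ is accepted with probability at most $n_k/(250g)$. So $\Pr[\tn\ge yn_k]\le1/(125y)$ for $y\ge2$. A guess $g\le n_k/2$ is rejected with probability at most $g/(250n_k)$. So the first $i$ such guesses are all rejected with probability at most $500^{-i}2^{-i(i-1)/2}$. All the statements follow by summing over the guesses.
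\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run two algorithms in alternating steps and return the first answer. Each will err with probability at most $1/10$. Each first finds $\tn$ by Claim~\ref{clm:search}, and then sets $N=\eps^2\tn/K'$ for a large enough $K'=2^{O(k)}$. Put $\zeta=\max\{1,n_k/\tn\}$.

The first algorithm searches with \Direct\ and $g_0=nb_{k-1}$, and returns a fresh value of $\Direct(N)$. It is correct by Chebyshev's inequality. Its expected time is $\lesssim Q_1\E\zeta\lesssim Q_1$.

The second algorithm searches with $\Cancel(\cdot,1)$ and $g_0=n^k$. It then runs the same search independently for cliques of size $2$, which gives an estimate $\tm$ of $m$. The two searches cost $\lesssim n/n_k^{1/k}+mb_{k-2}/n_k+n/\sqrt m$. This is $\lesssim Q_2$, because $n_k^{1/k}\le\sqrt{2m}$ and hence $D\le2n_k^{1/k}$. Put
\[
P=n/N^{1/k},\qquad\tD=\max\{N^{1/k},(N\tn/\tm)^{1/(2k-2)}\}.
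\]
The algorithm returns the value given by the first applicable case:
\begin{enumerate}
\item[(i)] if $P<\eps^{-4}$, $\Cancel(N,\lambda)$ with $\lambda=(\eps^4P)^{-1/3}$;
\item[(ii)] if $\tD=N^{1/k}$, $\Cancel(N,1)$;
\item[(iii)] otherwise, $\Anchor(N,1/\tD)$.
\end{enumerate}
With probability at least $0.98$ we have $\tn\le2n_k$ and $\tm\ge m/4$. The variance is then $\lesssim Nn_k$ in every case, since in case (iii) $m\tD^{2k-2}=N\tn m/\tm$. Chebyshev's inequality gives correctness.

For the time, note that $n_k/N\lesssim\zeta\eps^{-2}$. Apart from $1+mb_{k-2}/N\lesssim\zeta B$, the three cases cost as follows.
\begin{enumerate}
\item[(i)] The cost is $\lesssim\lambda P+\zeta^2\eps^{-4}\lambda^{-2}\lesssim\zeta^2(P/\eps^2)^{2/3}$.
\item[(ii)] The cost is $\lesssim n/\tD+\zeta^2\eps^{-4}$.
\item[(iii)] Here $\tm/\tD^2=N\tn/\tD^{2k}\le\tn/N$. So $W\le mn_k/(N\tD^2)\lesssim\zeta(m/\tm)\eps^{-4}$, and the cost is $\lesssim n/\tD+\zeta(m/\tm)\eps^{-4}$.
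\end{enumerate}
We have $(P/\eps^2)^{2/3}<\eps^{-4}$ exactly in case (i), and the smaller of these two quantities is $\lesssim\zeta R$. Also $n/\tD\lesssim\zeta\max\{1,\tm/m\}^{1/2}\,n/D$. Given $\tn$ and $\tm$, the expected time is therefore
\[
\lesssim\zeta^3\big(m/\tm+(\tm/m)^{1/2}\big)(Q_2+R).
\]
The two random factors are independent, and by Claim~\ref{clm:search} each has mean $O(1)$.

The median of $O(\log(1/\delta))$ runs has error probability at most $\delta$. To bound the queries by $O(n+m)$, accompany each query with one step of reading the whole graph. Once the reading is complete, answer all queries from memory.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Run the second algorithm with $\alpha=\lceil\sqrt{2m}\rceil$ and $\tm=m$, omitting case (i). In case (ii) we have $1\le\tn/N\le m/N^{2/k}$. As $k\ge4$,
\[
(n_k/N)^2\le\zeta^2(\tn/N)^{k/2}\le\zeta^2m^{k/2}/N.
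\]
In case (iii), \eqref{eq:w} and the bound $d^+(v)\le\sqrt{2m}$ give
\[
W\le\frac mN\sum_vd^+(v)^{k-3}\le\frac{m^2(2m)^{(k-4)/2}}N=O(m^{k/2}/N).
\]
This proves the upper bound. For $\alpha=\Theta(\sqrt m)$ we have $Q_1=\Omega(Q_2)$, so Item~2 of Theorem~\ref{thm:lb} matches it.

For $k=3$, take $\lambda=\lfloor\eps^{-1/3}\rfloor$ in Theorem~\ref{thm:R}. Then $n/D+m^{3/2}/(\eps^2n_3)=\Theta(\eps^{-3})$, while $\Omega(\eps^{-10/3})$ queries are needed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Draw $\Poi(2mb_{k-2}/N)$ uniform edges and orient each at random. An oriented edge $(v,u)$ serves as the first draw of $\Trial(v)$. Each vertex $v$ then gets $\Poi(M(v)/N)$ trials, independently. So we can evaluate $\sum_v\Count(v,g_v,N)$ without touching the vertices that get no trial.

This sum has mean $n_k$, variance $\lesssim Nn_k$ and expected cost $\lesssim1+mb_{k-2}/N$. Proceed as in the first algorithm, with $g_0=mb_{k-2}$, and take a median.
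\end{proof}

\section{Lower bounds}\label{sec:lb}

We use the fact that a $(1\pm\eps)$-approximation distinguishes two counts whose ratio exceeds $1+4\eps$.

\subsection{The main terms}

The next lemma is a fixed-weight form of a standard sampling bound; compare~\cite{AN}.

\begin{lemma}\label{lem:coin}
Let $1\le x<x+\Delta\le L/2$. Distinguishing strings in $\{0,1\}^L$ of weight $x$ from strings of weight $x+\Delta$, with error at most $\delta$, requires $\Omega(\min\{L,\,Lx\log(1/\delta)/\Delta^2\})$ bit queries in expectation.
\end{lemma}
\begin{proof}
Take a uniform string of the given weight. The answers to distinct queries are then draws without replacement. Let $q$ be the expected number of queries at weight $x$. We may assume that $q'=\lfloor100q\rfloor\le L/4$.

Suppose that after $j<q'$ draws, $Y$ ones remain at weight $x$. The next answer is $1$ with probability $Y/(L-j)$ at weight $x$, and $(Y+\Delta)/(L-j)\le2/3$ at weight $x+\Delta$. The $\chi^2$-divergence of these two distributions, and hence their KL divergence, is at most $4\Delta^2/(L(Y+1))$. The identity $\binom xi/(i+1)=\binom{x+1}{i+1}/(x+1)$ gives, for the hypergeometric variable $Y$,
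\[
\E\frac1{Y+1}\le\frac{L+1}{(x+1)(L-j+1)}\le\frac4{3x}.
\]
By the chain rule, the first $q'$ answers have KL divergence $O(q\Delta^2/(Lx))$.

Consider the event that the algorithm answers ``$x$'' within $q'$ queries. It has probability at least $0.99-\delta$ at weight $x$, and at most $\delta$ at weight $x+\Delta$. So the divergence is $\Omega(\log(1/\delta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The constructions adapt those of~\cite{ERS20} and~\cite{ER}. Put $s=\lceil\alpha/k\rceil\le2\alpha/k$ and $N=\eps^2n_k$.

\emph{Item 1.} Let $s'=\min\{s,\lceil n_k^{1/(k-2)}\rceil\}$ and $\ell=\lceil8m/\alpha\rceil$. Take a complete $(k-2)$-partite \emph{core} with parts of size $s'$. Add vertices $u_i,u'_i,v_i,v'_i$ for $i\in[\ell]$, and join all $u_i$ and $v_i$ to the whole core.

Fix an $\alpha$-regular bipartite graph with both sides equal to $[\ell]$. Each of its $L=\ell\alpha\ge8m$ edges $(i,j)$ carries a bit. If the bit is $0$, add the edges $u_iu'_j$ and $v_jv'_i$. If it is $1$, add $u_iv_j$ and $u'_jv'_i$.

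The graph has $O(n)$ vertices, $O(m)$ edges and arboricity $O(\alpha)$. Its degrees do not depend on the bits. Reserving a fixed position in the relevant neighbor lists for each bit, we can answer any query or edge sample by reading at most one bit.

The graph outside the core is bipartite. So a $k$-clique consists of an edge $u_iv_j$ and one vertex from each part of the core. Each $1$-bit thus gives $(s')^{k-2}\le2^kn_k$ cliques. Let $x=\lceil n_k/(s')^{k-2}\rceil\le m$ and $\Delta=\lfloor4\eps x\rfloor+1\le3x$. Lemma~\ref{lem:coin} gives the lower bound
\[
\Omega\big(\min\{m,\ m\log(1/\delta)/(\eps^2x)\}\big).
\]
If $x=1$, this is $\Omega(m)$. Otherwise $s'=s$ and $x\le2n_k/s^{k-2}$, and Item~1 follows.

\emph{Item 2.} By Item~1, it suffices to prove the bound $\min\{Q_1,n/D\}$ when this exceeds $B$. Since $B\ge\eps^{-2}$, we may assume $n/D\ge\eps^{-2}$. The assumption $B\le m$ gives $D\ge1/2$, and $n_k\le m^{k/2}$ gives $D^k\le n_k$.

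Fix one graph from Item~1, with between $n_k$ and $2^{O(k)}n_k$ cliques. Add $L$ disjoint blocks of $kz$ vertices, where $z=\min\{s,\lceil D\rceil\}$. A block is a complete $k$-partite graph with parts of size $z$ if its bit is $1$, and has no edges otherwise. Each query depends on at most one bit.

Below we choose a weight $x\ge1$ with
\begin{equation}\label{eq:feas}
xz\lesssim n,\qquad xz^2\lesssim m,\qquad xz^k\lesssim n_k.
\end{equation}
Let $t\lesssim n_k$ be the total number of cliques at weight $x$. Put $\Delta=\lfloor4\eps t/z^k\rfloor+1$ and $L=\lceil n/z\rceil+2(x+\Delta)$. We will have $\Delta\lesssim x$, so all the graphs are of the permitted size.

If $s\le D$, then $z=s$. Either $s^k\le N$, or $s^{2k-2}\le Nn_k/m\le Ns^{k-2}$. So $z^k\le N$ in both cases. Take $x=\lceil n_k/z^k\rceil\ge\eps^{-2}$. Then $xz^2\le2m$ and $xz\le2kn$, so~\eqref{eq:feas} holds. Also $\Delta\lesssim\eps x$. Lemma~\ref{lem:coin} gives the bound $\gtrsim n/(z\eps^2x)\gtrsim Q_1$.

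If $s>D$, then $D\le z\le2D$. Take $x=\lceil Nn_k/z^{2k}\rceil$. From $z^k\ge N$ we get $x\le1+\eps^{-2}\le2n/D$ and $xz^k\le z^k+n_k$. From $z^{2k-2}\ge Nn_k/m$ we get $xz^2\le z^2+m$. So~\eqref{eq:feas} holds. Now $\Delta\lesssim\sqrt x$, and Lemma~\ref{lem:coin} gives the bound $\gtrsim L\gtrsim n/D$.
\end{proof}

\subsection{The additive term}

The hard graphs for Theorem~\ref{thm:R} are unions of overlapping cliques. To count these cliques, an algorithm must either hit the graph often or find many adjacent pairs. Negative answers to pair queries constrain the hidden structure as in a graph coloring. We first show that this makes no event much more sensitive to the number of colors. The proof uses the recursion of Gamarnik and Katz~\cite{GK}.

Let $20\le y\le y'\le(1+\eta)y$. A \emph{system} is a finite graph with a set $F_v\subseteq[y]$ of forbidden colors at each vertex, where $\deg(v)+|F_v|\le y/10$. For $j\in\{y,y'\}$, take a uniform proper coloring with colors in $[j]$ that avoids the forbidden colors. Let $p_j(v,c)$ be the probability that $v$ gets color $c$.

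\begin{lemma}\label{lem:color}
In every system, $p_j(v,c)\le10/(9y)$. If $c\in[y]\setminus F_v$, then $|\ln p_{y'}(v,c)-\ln p_y(v,c)|\le3\eta$.
\end{lemma}
\begin{proof}
Given the colors of all other vertices, $v$ is uniform on at least $0.9y$ colors. This proves the first statement.

For the second, induct on the number of vertices. Let $v_1,\dots,v_g$ be the neighbors of $v$. Let $w_j(c)$ be the probability that none of them has color $c$ in the system without $v$. Then
\[
p_j(v,c)=\frac{w_j(c)}{\sum_{c'\in[j]\setminus F_v}w_j(c')},\qquad
w_j(c)=\prod_{i=1}^g\big(1-p^{(i)}_j(v_i,c)\big)\quad\text{for }c\in[y].
\]
Here $p^{(i)}$ refers to the system without $v$, with $c$ also forbidden at $v_1,\dots,v_{i-1}$. This is a valid system, since each of these vertices has lost a neighbor. In particular $w_j(c)\ge8/9$ for $c\in[y]$.

For $p\le10/(9y)$, the derivative of $\ln(1-p)$ with respect to $\ln p$ is at most $2/y$ in absolute value. By induction,
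\[
|\ln w_{y'}(c)-\ln w_y(c)|\le\frac y{10}\cdot\frac2y\cdot3\eta=0.6\eta\qquad\text{for }c\in[y].
\]
The colors in $[y]$ contribute at least $0.8y$ to the denominator, and the other colors at most $\eta y$. So $\ln p_j(v,c)$ changes by at most $0.6\eta+0.6\eta+1.25\eta\le3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Constants in this proof depend on $k$.

\emph{The graphs.} Let $y_0=\lceil\eps^{-2}/\lambda\rceil$, so that $y_0\ge\lambda^{k-1}$ and $y_0\ge1/\eps$. Let $K=2^{k+5}$ and $\eta=15K\eps$. Let $d+1$ be a large common multiple of the numbers $y^\lambda-(y-1)^\lambda$ for $y_0\le y\le Ky_0$, and put $z=(d+1)/\lambda$.

For each such $y$, take $(d+1)/(y^\lambda-(y-1)^\lambda)$ vertices of each \emph{type} in $[y]^\lambda$. Join two distinct vertices if their types agree in some coordinate. The result is $d$-regular, and its number of vertices is
\[
h_y=\frac{d+1}{1-(1-1/y)^\lambda}\in[yz,2yz].
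\]
Obtain $G_y$ by adding isolated vertices up to a total of $n=\lceil4Ky_0z/(\eps\lambda)^2\rceil$. Then $h_y/n\le(\eps\lambda)^2/2\le1/2$. The values of $n$, $m$ and the arboricity are as stated.

Let $\pi$ be the probability that every two of $k$ uniform types $\tau_1,\dots,\tau_k$ agree somewhere. The probability that all $k$ agree in a common coordinate lies between $\lambda y^{1-k}/2$ and $\lambda y^{1-k}$. If there is no common coordinate, choose for each $i\ge2$ a coordinate $a_i$ where $\tau_i$ agrees with $\tau_1$. Then $a_i\ne a_{i'}$ for some $i,i'$. For a fixed choice of the $a_i$, these agreements have probability $y^{1-k}$. Given them, $\tau_i$ and $\tau_{i'}$ agree somewhere with probability at most $\lambda/y$. So this case contributes at most $\lambda^ky^{-k}\le\lambda y^{1-k}$ to $\pi$. For large $d$ it follows that
\[
\tfrac13\,\lambda yz^k\le k!\cdot n_k(G_y)\le3\cdot2^k\lambda yz^k.
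\]

Thus $n_k=\Theta(z^k\eps^{-2})$, and the count at least doubles from $y_0$ to $Ky_0$. Cross this interval in at most $2K/\eta$ integer steps, each of length at most $\eta y_0$. Some step $y<y'\le(1+\eta)y$ multiplies the count by at least $2^{\eta/(2K)}\ge1+5\eps$. An approximation algorithm must distinguish $G_y$ from $G_{y'}$. By concavity of $1-(1-t)^\lambda$, we also have $1\le h_{y'}/h_y\le1+\eta$.

\emph{Reduction to a game.} Let $j\in\{y,y'\}$ be unknown, and let $q=c_0\eps^{-4}\lambda^{-2}$ for a small constant $c_0$. For each of the $\lambda$ coordinates there is an unlimited supply of hidden independent variables, uniform in $[j]$. A player may test at most $q$ pairs of variables for equality in each coordinate. The player may also toss at most $q$ coins of bias $h_j/n$.

Suppose an algorithm makes at most $q/10^4$ queries in expectation. Cut it off after $q/100$ queries, and run it on $G_j$ with random vertex names and randomly ordered neighbor lists. Since $q$ does not depend on $d$, the transcript is within total variation distance $o(1)$, as $d\to\infty$, of the following process.
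\begin{itemize}
\item A name that the algorithm uses without having seen it is non-isolated with probability $h_j/n$. If so, it has an independent uniform type.
\item A new neighbor query at $v$ returns a random unused name. Its type is uniform among those that agree somewhere with the type of $v$.
\item Degree and pair queries are answered according to these data.
\end{itemize}

The player simulates this process, representing a type by $\lambda$ variables. A pair query takes one test in each coordinate. For a neighbor query, the player copies the variable of $v$ in a random coordinate and takes fresh variables in the others. The player then finds the number $i$ of agreements with $v$ by tests, accepts with probability $1/i$, and otherwise repeats. A type with $i$ agreements is proposed with probability proportional to $i$, so the accepted type is uniform. As $\E i\le2$, there are at most two attempts in expectation.

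The simulation thus exceeds the player's budget with probability at most $0.02$, and the cutoff matters with probability at most $0.01$. So the player distinguishes $y$ from $y'$ with advantage more than $1/4$. We show that this is impossible.

\emph{The information in the game.} We give the player more information. In each coordinate, rename the values $1,2,\dots$ in the order in which they are first revealed. When a test of two distinct variables succeeds, reveal their value. Also reveal a variable as soon as it has been in $\lfloor y/10\rfloor$ tests. Stop the game if more than $y/2$ values have been revealed in some coordinate.

Given the transcript, the coordinates are independent. In each of them, the unrevealed variables form a uniform coloring of a system, whose edges and forbidden colors come from the failed tests. Suppose $e\le y/2$ values have been revealed in a coordinate. We bound the KL divergence between $j=y$ and $j=y'$ of each kind of step by its $\chi^2$-divergence.
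\begin{itemize}
\item \emph{Revealing a variable $v$ after many tests.} The outcome is an old value $c$, with probability $p_j(v,c)$, or a new value, with probability $(j-e)p_j(v,e+1)$. By Lemma~\ref{lem:color}, each of these changes by a factor $1\pm O(\eta)$. The divergence is $O(\eta^2)$. There are at most $40q/y$ such steps in each coordinate.
\item \emph{A test of two distinct variables, not both revealed.} It succeeds with probability at most $2/y$. The probability of success with a given value is one marginal of a system, or a product of two; fixing the first variable yields another system. So each successful outcome, with an old or a new value, changes in probability by a factor $1\pm O(\eta)$. The divergence is $O(\eta^2/y)$. All other tests are determined by the transcript.
\item \emph{A coin.} The divergence is $O(\eta^2h_y/n)=O(\eps^4\lambda^2)$.
\end{itemize}
By the chain rule, the stopped game has KL divergence
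\[
O(\lambda q\eta^2/y+q\eps^4\lambda^2)=O(q\eps^4\lambda^2)=O(c_0).
\]

It remains to bound the probability of stopping. We have $q\le c_0y^2$, so for small $c_0$ the steps of the first kind reveal at most $y/4$ values in a coordinate. The number of successes in steps of the second kind is dominated by $\mathrm{Bin}(q,2/y)$. It exceeds $y/4$ with probability $e^{-\Omega(y)}$. The game therefore stops with probability at most $\lambda e^{-\Omega(y)}$, which tends to $0$ with $\eps$ because $y\ge\max\{\lambda,1/\eps\}$.

By Pinsker's inequality, the player's advantage is below $1/4$ when $c_0$ and $\eps$ are small. This is the required contradiction.
\end{proof}

\end{document}
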